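\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\hX}{\widehat{\mathcal{X}}}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\bSi}{\mathbf{\Sigma}}
\newcommand{\Om}{\Omega}
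\newcommand{\La}{\Lambda}
\newcommand{\Sh}{\mathit{Sh}}
\renewcommand{\SS}{\mathit{SS}}
\newcommand{\Perf}{\mathcal{P}\mathrm{erf}}
\newcommand{\dghom}{\mathit{hom}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\ft}{\mathit{ft}}

\begin{document}

\title[Coherent-Constructible Correspondence for Infinite Fans]{The Coherent-Constructible Correspondence for Infinite Stacky Fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fang, Liu, Treumann and Zaslow identified equivariant perfect complexes on a complete toric Deligne-Mumford stack with certain compactly supported constructible sheaves on a vector space $M_\bR$. We remove the hypotheses that the fan be finite and complete. Any stacky fan determines an open cone $\Om$ of cotangent directions, and sheaves microlocalized to $\Om$ describe the formal completion of the stack along its proper orbit closures. We give a necessary and sufficient topological condition for them to describe the stack itself. It holds for all convex fans, including those of Mumford degenerations and toroidal compactifications. Without localizing, the correspondence extends to no infinite fan. We also prove the nonequivariant version and pass to quotients by discrete groups.
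\end{abstract}

\maketitle

{\small \tableofcontents}

\section{Introduction}

The coherent-constructible correspondence (CCC) translates perfect complexes on a toric variety into constructible sheaves. Fang, Liu, Treumann and Zaslow proved it for complete toric varieties in \cite{FLTZ1}, and for complete toric Deligne-Mumford (DM) stacks in \cite{FLTZ2}, where the fan is assumed from the outset to be finite. Many fans that occur in geometry are infinite. They uniformize degenerating abelian varieties \cite{Mu}, resolve cusps, and compactify locally symmetric varieties \cite{AMRT}.

In this paper we prove a CCC for arbitrary stacky fans. Section \ref{sec:finite} reviews the finite case, Section \ref{sec:infinite} states the results, and Section \ref{sec:tate} gives an example.

\subsection{CCC for finite fans}\label{sec:finite}

Let $N\cong\bZ^n$ be a lattice with dual $M$, and let $T=N\otimes\bC^*$. A stacky fan $\bSi$ is a simplicial fan $\Si$ in $N_\bR$ with a nonzero lattice vector $b_\rho$ on each ray $\rho$. It determines a smooth DM stack $\cX$ \cite{BCS} and a conical Lagrangian
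\[
\La=\bigcup_{\si\in\Si}\{x\in M_\bR\mid \langle x,b_\rho\rangle\in\bZ\text{ for all }\rho\subset\si\}\times-\si\ \subset\ T^*M_\bR .
\]
For $\Si$ finite and complete, the main theorem of \cite{FLTZ2} is a monoidal equivalence
\begin{equation}\label{eqn:fltz}
\Perf_T(\cX)\cong\Sh_{cc}(M_\bR;\La)
\end{equation}
between equivariant perfect complexes and compactly supported constructible sheaves with singular support in $\La$. (Torsion in $N$ is allowed there, but affects neither side.)

The nonequivariant version goes back to Bondal \cite{Bo}. Kuwagaki \cite{Ku} proved it for finite fans which need not be complete or simplicial; see also Zhou \cite{Zh}. Bai and Hu \cite{BH} constructed symmetric monoidal structures, over the sphere spectrum. Vaintrob \cite{Va} and Kuwagaki-Zhang \cite{KZ} described the categories obtained by dropping the integrality condition from $\La$. To our knowledge, none of these works treats toric stacks that are not quasicompact.

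\subsection{CCC for infinite fans}\label{sec:infinite}

For infinite $\Si$ the correspondence cannot take values in $\Sh(M_\bR)$ as it does in \eqref{eqn:fltz}. There is always a line bundle to which no sheaf corresponds compatibly with the affine charts (Proposition \ref{prop:nogo}). The remedy is to localize in the cotangent directions.

For an open cone $W\subset N_\bR$, not necessarily convex, let $\Sh(M_\bR,W)$ be the quotient of $\Sh(M_\bR)$ by the sheaves whose singular support misses $M_\bR\times-W$. Let
\[
\Sh_{cc}(M_\bR,\Om;\La)\subset\Sh(M_\bR,\Om)
\]
consist of the objects $F$ such that
\begin{itemize}
\item $\SS(F)\cap(M_\bR\times-\Om)\subset\La$, and
\item $\Om$ is covered by open cones $W\subset\Om$ for which $F$ is isomorphic in $\Sh(M_\bR,W)$ to a compactly supported constructible sheaf.
\end{itemize}

Let $\Om_\Si$ be the union of the interiors of the supports of the finite subfans of $\Si$. Let $\hX$ be the formal completion of $\cX$ along the union of its proper orbit closures. For $\tau\in\Si$, let $W_\tau$ be the union of the relative interiors of the cones containing $\tau$. Call $\Si$ \emph{convex} if it spans $N_\bR$ and the sum of any two of its cones lies in the support of a finite subfan.

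\begin{maintheorem}
Let $\bSi$ be any stacky fan, finite or infinite, and let $\Om=\Om_\Si$.
\begin{enumerate}
\item[(a)] There is a symmetric monoidal equivalence
\[
\kappa:\Perf_T(\hX)\stackrel{\sim}{\to}\Sh_{cc}(M_\bR,\Om;\La).
\]
\item[(b)] The induced functor
\begin{equation}\label{eqn:main}
\Perf_T(\cX)\to\Sh_{cc}(M_\bR,\Om;\La)
\end{equation}
is an equivalence if and only if, for every $\tau\in\Si$, the space $\Om\cap W_\tau$ has the complex cohomology of a point and carries no nontrivial complex local system of finite rank.
\item[(c)] If $\Si$ is convex, then \eqref{eqn:main} is an equivalence. The same holds for the toric variety of any convex fan, simplicial or not.
\end{enumerate}
\end{maintheorem}

If $\Si$ is finite and complete then $\Om=N_\bR$. The only open cone containing $0$ is $N_\bR$, so we recover \eqref{eqn:fltz}. Other convex fans are the locally finite decompositions of open convex cones (with support $\Om\cup\{0\}$), and the admissible decompositions of \cite{AMRT}.

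We prove (a) for every closed subgroup of $T$, including the trivial one, together with its quasicoherent version (Theorems \ref{thm:big} and \ref{thm:ft}). These equivalences commute with the symmetries of the fan. They therefore give microlocal descriptions of Mumford degenerations, of resolved cusps, and of the boundary of toroidal compactifications (Section \ref{sec:hms}).

Several ideas come from earlier work. Computing a microlocalization with a convolution projector is due to Tamarkin \cite{Ta,GS}, and gluing the CCC from charts by such projectors is the method of \cite{Ku}. The closest precedent for (a) is \cite{KZ}, where Tamarkin's localization in one variable is matched with completion in the Novikov parameter. Gammage and Shende \cite{GaS} use a different localization to obtain unions of toric varieties, rather than their formal neighborhoods.

\subsection{Example: the Tate curve}\label{sec:tate}

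Let $N=\bZ^2$ and $b_i=(i,1)$ for $i\in\bZ$, and let consecutive $b_i$ span the maximal cones. This fan is convex, and $\Om$ is the upper half-plane. The surface $\cX$ contains an infinite chain of rational curves $D_i$.

The line bundle $\cL=\cO(\sum_i\frac{i(i-1)}{2}D_i)$ corresponds to the costandard sheaf on the interior of the unbounded polygon with vertices $(-i,\frac{i(i+1)}{2})$. Near any one direction in $\Om$ this sheaf agrees with the costandard sheaf of a bounded polygon. The inverse $\cL^{-1}$ is one of the line bundles excluded by Proposition \ref{prop:nogo}, and it acquires a counterpart only after localization.

The shear $b_i\mapsto b_{i+1}$ generates an action of $\bZ$, and $\hX/\bZ$ is the formal Tate curve over $\bC[[q]]$. On the other side, $\La$ descends to two circles meeting once on a symplectic $2$-torus. For this example a Floer-theoretic mirror theorem is due to Lekili and Perutz \cite{LP}.

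\subsection{Outline}

Sections \ref{sec:notation} and \ref{sec:fans} fix notation and collect facts about infinite fans. Section \ref{sec:charts} treats one affine chart. Section \ref{sec:intrinsic} finds generators for the microlocalized category, and Section \ref{sec:qcoh} matches them with local cohomology sheaves. Section \ref{sec:perf} proves the Main Theorem. Section \ref{sec:hms} takes discrete quotients.

\section{Notation and Conventions}\label{sec:notation}

\subsection{Categories}

We use $\bC$-linear stable $\infty$-categories \cite{Lu}, and all functors are derived. Mapping complexes are written $\dghom$. ``Monoidal'' means symmetric monoidal. A complex is \emph{finite-dimensional} if its total cohomology is. A full subcategory is \emph{localizing} if it is closed under shifts and colimits.

Let $e\to 1\to c$ be an exact triangle in a presentably monoidal category $\cC$, with $e\otimes c=0$. Recall that $\dghom(e\otimes F,c\otimes G)=0$ for all $F,G$, and that $e\otimes\cC\to\cC/(c\otimes\cC)$ is a monoidal equivalence.

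\subsection{Constructible and microlocal geometry}

Fix a subgroup $L\subset M$, and put
\[
Y=M_\bR/L,\qquad H=\mathrm{Hom}(M/L,\bC^*)\subset T .
\]
The equivariant case is $L=0$ and the nonequivariant case is $L=M$. Let $p:M_\bR\to Y$ be the projection. We also write $\La$ for the image of $\La$ in $T^*Y=Y\times N_\bR$.

The unbounded derived category $\Sh(Y)$ is monoidal under the convolution $\star$, defined by $!$-pushforward along addition. Its unit is the skyscraper $\delta_0$. The functor $p_!$ is monoidal, its image generates $\Sh(Y)$, and $p^*(F\star p_!G)\cong p^*F\star G$.

We write $\bC_D$ for the constant sheaf on a locally closed set $D$, extended by zero, and $F_D=F\otimes\bC_D$. For $U$ open, $\omega_U$ is its dualizing complex, extended by zero. If $U,U'\subset M_\bR$ are open and convex, the trace map is an isomorphism
\begin{equation}\label{eqn:mink}
\omega_U\star\omega_{U'}\cong\omega_{U+U'} .
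\end{equation}

For $S\subset T^*Y$ and an open cone $W$, put $S|_W=S\cap(Y\times-W)$. Define
\[
\cN_W=\{F\mid \SS(F)|_W=\emptyset\},\qquad \Sh(Y,W)=\Sh(Y)/\cN_W .
\]
An isomorphism in $\Sh(Y,W)$ is called an isomorphism \emph{over $W$}. The full subcategory defined by $\SS(F)|_W\subset\La$ is denoted $\Sh(Y,W;\La)$.

We use the following standard facts. See \cite{KS}, and \cite{RS,JT,GPS} for unbounded complexes.
\begin{enumerate}
\item[(M1)] The sheaves with singular support in a given closed conical set form a localizing subcategory.
\item[(M2)] Let $O\subset M_\bR$ be open and let $A,B\subset N_\bR$ be closed cones. If $\SS(F|_O)\subset O\times A$ and $\SS(G|_O)\subset O\times B$, then $\SS((F\otimes G)|_O)\subset O\times\overline{A+B}$ \cite[Corollary 6.4.5]{KS}.
\item[(M3)] If $F\in\Sh(M_\bR)$ has compact support and $\SS(F)$ misses $M_\bR\times\{\xi\}$ for some $\xi$, then $\Gamma(M_\bR,F)=0$. This is the microlocal Morse lemma.
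\item[(M4)] Let $\La'\subset T^*Y$ be a closed conical subanalytic Lagrangian containing the zero section. On sheaves with singular support in $\La'$, the microlocal stalk $\mu_\lambda$ at a smooth point $\lambda\in\La'$ is corepresented by a compact object. Up to shift it is locally constant in $\lambda$, and $\SS(F)$ is the closure of $\{\lambda\mid\mu_\lambda F\neq0\}$ \cite{Na}, \cite[Section 4]{GPS}.
\end{enumerate}
Here $\mu_\lambda F=(\Gamma_{\{f\geq f(y)\}}F)_y$, where the graph of $df$ meets $\La'$ transversally at $\lambda=(y,df_y)$. It vanishes if $\lambda\notin\SS(F)$.

\subsection{Quasicoherent sheaves and formal completions}

We write $\cQ_H(\cX)$ for the unbounded derived category of $H$-equivariant quasicoherent sheaves. An object is \emph{perfect} if it is locally a bounded complex of vector bundles.

Let $\hX$ be the completion of $\cX$ along a closed invariant substack $\cZ$. Restriction identifies the objects of $\cQ_H(\cX)$ supported on $\cZ$ with $\cQ_H(\hX)$, compatibly with tensor products \cite[Section 7.1]{GR}. We make this identification throughout. Restriction to $\hX$ then becomes the local cohomology functor $\Gamma_\cZ$. An object lies in $\Perf_H(\hX)$ if its pullback to each infinitesimal neighborhood of $\cZ$ is perfect.

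\section{Preliminaries on Infinite Stacky Fans}\label{sec:fans}

\subsection{The stack}

A \emph{fan} is a nonempty set of strongly convex rational polyhedral cones which is closed under taking faces, and in which any two cones meet in a common face. We write $\si^\circ$ for the relative interior of $\si$, and $\si(1)$ for its set of rays.

Let $\bSi$ be a stacky fan. Put $x_\rho=\langle x,b_\rho\rangle$ for $x\in M_\bR$, and let $M_\si=\bZ^{\si(1)}$, ordered coordinatewise. The stack $\cX$ is glued from the charts
\[
\cX_\si=[(\bC^{\si(1)}\times T)/(\bC^*)^{\si(1)}],
\]
where $(\bC^*)^{\si(1)}$ acts antidiagonally, mapping to $T$ by the $b_\rho$. The inclusions $j_\si:\cX_\si\to\cX$ are affine, and $\cX_\si\cap\cX_\tau=\cX_{\si\cap\tau}$. By Zariski descent, $\cQ_H(\cX)=\lim_{\si\in\Si}\cQ_H(\cX_\si)$.

The category $\cQ_T(\cX_\si)$ consists of $M_\si$-graded complexes of modules over $A_\si=\bC[z_\rho\mid\rho\in\si(1)]$. Let $\cO_\si(\chi)$ be the free module on a generator of weight $\chi\in M_\si$. Let $\cV_\tau\subset\cX$ be the orbit closure given by $z_\rho=0$ for $\rho\in\tau(1)$. We abbreviate $\Gamma_{\cV_\tau}$ to $\Gamma_\tau$.

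\subsection{Interior cones}

Call $\tau$ \emph{interior} if $\tau^\circ$ meets $\Om_\Si$. Equivalently, finitely many cones contain $\tau$ and their images form a complete fan in $N_\bR/\bR\tau$; that is, $\cV_\tau$ is proper. In this case $W_\tau$ is a contractible open subset of $\Om_\Si$, and $W_\tau+\tau\subset W_\tau$. A cone meets $W_\tau$ only if it contains $\tau$.

For interior $\tau$ there is a \emph{finite complete} stacky fan $\bSi^\tau$ with the same cones containing $\tau$. If $\tau=0$, take $\bSi$ itself. Otherwise put $b_0=-\sum_{\rho\in\tau(1)}b_\rho$, and take the cones spanned by a set $\{b_\rho\mid\rho\in\si(1)\setminus\tau(1)\}$, with $\si\supset\tau$, together with a proper subset of $\{b_\rho\mid\rho\in\tau(1)\}\cup\{b_0\}$. The corresponding stack $\cX^\tau$ shares with $\cX$ an open neighborhood of $\cV_\tau$.

From now on, $\Om$ is any open subset of $\Om_\Si$ which is a union of relative interiors of cones. The main cases are $\Om_\Si$ and the $W_\tau$. Put
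\[
\Si^\circ=\{\si\mid\si^\circ\subset\Om\},\qquad \cZ=\bigcup_{\tau\in\Si^\circ}\cV_\tau ,
\]
and let $\hX$ be the completion along $\cZ$. The set $\Si^\circ$ is closed under passing to larger cones, and $\La|_\Om$ is closed in $Y\times-\Om$.

For $E\in\cQ_H(\hX)$ we have
\begin{equation}\label{eqn:perf}
E\in\Perf_H(\hX)\iff E\otimes\cO_{\cV_\tau}\text{ is perfect on $\cX$ for all }\tau\in\Si^\circ .
\end{equation}
Indeed, $\cX$ and the $\cV_\tau$ are smooth, and on a chart $\cO_\cZ$ has a finite filtration by twists of the $\cO_{\cV_\tau}$. So the right side says that on each chart the pullback of $E$ to $\cZ$ is bounded and coherent with bounded derived fibers. This means that it is perfect, and perfectness lifts along nilpotent thickenings.

\subsection{Convex fans}

\begin{lemma}\label{lem:convex}
Let $\Si$ be a convex fan, not necessarily simplicial. Then $\Om_\Si$ is the interior of the convex set $|\Si|$, and $\Om_\Si\cap W_\tau$ is contractible for every $\tau\in\Si$.
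\end{lemma}

\begin{proof}
By induction, any cone generated by finitely many points of $|\Si|$ lies in the support of a finite subfan. This gives the first assertion.

Fix $\xi\in\tau^\circ$ and a compact convex set $K\subset\Om_\Si$. Then $K+\bR_{\geq0}\xi$ lies in $\Om_\Si$, and in the support of a finite subfan. Points of that support close to $\xi$ belong to $W_\tau$. Hence $K+t\xi\subset\Om_\Si\cap W_\tau$ for $t\gg0$. In particular $\Om_\Si\cap W_\tau$ is nonempty. It is stable under adding $t\xi$ for $t\geq0$, so each of its compact subsets can be moved inside it into a convex subset. Thus all its homotopy groups vanish.
\end{proof}

\section{Costandard Sheaves and Affine Charts}\label{sec:charts}

\subsection{The correspondence on one chart}

For $\chi\in M_\si$, let $U_\chi=\{x\mid x_\rho>\chi_\rho\text{ for all }\rho\in\si(1)\}$, and define
\[
\Theta(\si,\chi)=p_!\,\omega_{U_\chi},\qquad
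C(\si,\chi)=p_!\,\bC_{\{x\,\mid\, x_\rho\leq\chi_\rho\text{ for all }\rho\in\si(1)\}} .
\]
Both have singular support in $\La\cap(Y\times-\si)$. When $\chi=0$ we write $\Theta_\si$ and $C_\si$.

The natural map $\delta_0\to\Theta_\si$ makes $\Theta_\si$ an idempotent algebra \cite{GS,BH}, and $\Theta_\si\star\Theta_\tau\cong\Theta_{\si\cap\tau}$ by \eqref{eqn:mink}. For every $F\in\Sh(Y)$,
\begin{equation}\label{eqn:cutoff}
\SS(F\star\Theta_\si)\subset Y\times-\si .
\end{equation}
By (M1) it suffices to check this on the generators $p_!\omega_U$ with $U$ open and convex, where it follows from \eqref{eqn:mink}.

Define $r_\si:M_\bR\to M_\si$ by $r_\si(x)_\rho=\lceil x_\rho\rceil-1$. This map is continuous for the topology on $M_\si$ whose open sets are the upper sets. An object $E\in\cQ_H(\cX_\si)$ gives a sheaf $E_\bullet$ on $M_\si$, with stalks $E_\chi=\dghom(\cO_\si(\chi),E)$. The next statement is essentially in \cite{FLTZ2,Ku,BH}; we prove it in the form we need.

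\begin{proposition}\label{prop:chart}
There are fully faithful, colimit-preserving monoidal functors
\[
\kappa_\si:\cQ_H(\cX_\si)\to\Theta_\si\star\Sh(Y),\qquad \kappa_\si\cO_\si(\chi)=\Theta(\si,\chi).
\]
They are natural in $\si$, restriction to $\cX_\tau$ corresponding to $-\star\Theta_\tau$. They are also natural for automorphisms of $(N,\bSi,L)$, and they satisfy
\begin{equation}\label{eqn:round}
p^*\kappa_\si E\cong r_\si^*E_\bullet\otimes\omega_{M_\bR}.
\end{equation}
\end{proposition}

\begin{proof}
The $\cO_\si(\chi)$ are compact generators. The complex $\dghom(\cO_\si(\chi),\cO_\si(\chi'))$ is concentrated in degree zero, with basis $\{u\in L\mid\chi\geq\chi'+u\}$. So $\cQ_H(\cX_\si)$ is the category of presheaves of complexes, with Day convolution, on the ordinary monoidal category with objects $\chi$ and morphisms $u$.

Send $\chi$ to $\Theta(\si,\chi)$, and send $u$ to the map induced by $U_\chi-u\subset U_{\chi'}$. The $\Theta(\si,\chi)$, for all $\si$ and $\chi$ together, are closed under convolution. They are sheaves placed in degree $-n$, so their mapping spaces are discrete. Monoidality and naturality of our assignment are therefore conditions in ordinary categories. They hold because trace maps are compatible with composition and products. Extension by colimits gives $\kappa_\si$. Formula \eqref{eqn:round} holds because both sides preserve colimits and agree functorially on the generators.

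Full faithfulness now amounts to $\Gamma(U_\chi,r_\si^*E_\bullet)\cong E_\chi$. Exhaust $U_\chi$ by the sets $U=\{\chi_\rho<x_\rho<\chi_\rho+R\}$, with $R\in\frac12+\bZ_{\geq0}$. On $U$, our sheaf is a finite iterated extension of constant complexes on the sets $U\cap r_\si^{-1}(m)$. For $m\neq\chi$ such a set has a factor $(a,b]$ or $(a,c)$ inside an interval $(a_0,c)$ with $a_0<a$, so it contributes no cohomology. For $m=\chi$ it is convex and closed in $U$, and contributes $E_\chi$.
\end{proof}

Formula \eqref{eqn:round} shows that $\kappa_\si j_*\cong\kappa_\tau$ for the inclusion $j:\cX_\tau\to\cX_\si$ of a face. It also gives
\begin{equation}\label{eqn:localcoh}
\kappa_\si\Gamma_\si\cO_\si(\chi)\cong C(\si,\chi)[n-\dim\si],
\end{equation}
since the local cohomology of $A_\si$ at the origin lies in degree $\dim\si$ and is spanned by the monomials with all exponents negative. In particular $C_\si\cong C_\si\star\Theta_\si$, so \eqref{eqn:cutoff} holds for $C_\si$ too.

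\subsection{Why one must localize}

For a finite fan, the sheaf $F$ attached to $E$ in \cite{FLTZ2} satisfies $F\star\Theta_\si\cong\kappa_\si j_\si^*E$ for every $\si$. This cannot be arranged for any infinite fan.

\begin{proposition}\label{prop:nogo}
Let $\Si$ be infinite, and choose integers $c_\rho$ such that $c_\rho/\|b_\rho\|$ is unbounded above. Put $\cL=\cO(-\sum c_\rho\cV_\rho)$. Then no $F\in\Sh(M_\bR)$ satisfies $F\star\Theta_\si\cong\kappa_\si j_\si^*\cL$ for all $\si$.
\end{proposition}

\begin{proof}
The zero cone gives $H^0_c(M_\bR,F)\cong\bC$. A generator comes from an open ball of some radius $R$ about the origin. Hence $H_c^0(\{y_\rho<a\},F)\neq0$ whenever $a\geq R\|b_\rho\|$. This is a cohomology group of the stalk of $F\star\Theta_\rho$ at a point with $x_\rho=a$. But $\kappa_\rho j_\rho^*\cL=\Theta(\rho,c_\rho)$ vanishes where $x_\rho=c_\rho$. So $c_\rho<R\|b_\rho\|$ for all $\rho$, a contradiction.
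\end{proof}

\section{Generators for the Microlocalized Category}\label{sec:intrinsic}

In this section we show that the $C(\si,\chi)$ with $\si\in\Si^\circ$ generate $\Sh(Y,\Om;\La)$. The difficulty is that the singular support is unconstrained over $\partial\Om$, which may contain faces of $\si$.

\subsection{A vanishing lemma}

\begin{lemma}\label{lem:vanish}
Let $\si$ be an interior cone, and let
\[
D=\{x\in M_\bR\mid a_\rho\leq x_\rho<a'_\rho\text{ for all }\rho\in\si(1)\},
\qquad a_\rho\in\bR,\quad a'_\rho\in\bR\cup\{\infty\}.
\]
If $F\in\Sh(M_\bR)$ and $\SS(F)$ misses $O\times-W_\si$ for an open set $O\supset D$, then $\Gamma_c(D,F)=0$.
\end{lemma}

\begin{proof}
If $\si=0$ then $F=0$. Otherwise choose $\xi\in\si^\circ$, and vectors $\xi_1,\dots,\xi_m$ whose convex hull is a neighborhood of $\xi$ in $W_\si$. Put $\gamma=\si+\sum_j\bR_{\geq0}\xi_j$. Its interior $\gamma^\circ$ contains $\xi$, and lies in $W_\si$ because $W_\si+\si\subset W_\si$.

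The set $D$ is an increasing union of relatively open subsets
\[
D'=\{a_\rho\leq x_\rho<a''_\rho\}\cap\{\langle x,\xi_j\rangle<R\text{ for all }j\},\qquad a''_\rho<a'_\rho .
\]
On $D'$ the function $\xi$ is bounded, and the functions $\xi_j-\xi$, which positively span $N_\bR$, are bounded above. So the closure of $D'$ is a compact subset of $O$.

The sheaf $\bC_{D'}$ is a tensor product of sheaves on half-spaces, each with singular support in $M_\bR\times\gamma$. The closed cone $A=N_\bR\setminus-\gamma^\circ$ satisfies $A+\gamma\subset A$, and $\SS(F|_O)\subset O\times A$. By (M2), $\SS(F_{D'})$ misses $M_\bR\times\{-\xi\}$. By (M3), $\Gamma_c(D',F)=0$. Now pass to the colimit.
\end{proof}

The stalk of $F\star C(\si,\chi)$ at $p(x)$ is $\Gamma_c(\{y_\rho\geq x_\rho-\chi_\rho\},p^*F)$. Hence, for interior $\si$,
\begin{equation}\label{eqn:kill}
F\in\cN_{W_\si}\ \Longrightarrow\ F\star C(\si,\chi)=0 .
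\end{equation}

\subsection{The projector}

Define a complex
\[
e=\Bigl[\cdots\to\bigoplus_{\si\in\Si^\circ,\ \dim\si=n-1}C_\si\to\bigoplus_{\si\in\Si^\circ,\ \dim\si=n}C_\si\Bigr]
\]
with last term in degree zero. The differential is the sum of the restriction maps $C_\tau\to C_\si$, with the incidence signs determined by orientations of the spaces $N_\bR/\bR\si$. Each interior wall lies in exactly two maximal cones, so restriction to the origin defines a map $e\to\delta_0$.

\begin{lemma}[{cf.\ \cite[Theorem 3.7]{FLTZ1}, \cite[Lemma 10.1]{Ku}}]\label{lem:unit}
If $\Si$ is finite and complete and $\Om=N_\bR$, then $e\to\delta_0$ and $\delta_0\to\lim_{\si\in\Si}\Theta_\si$ are isomorphisms.
\end{lemma}

\begin{proof}
We may take $L=0$. Up to shift, the stalk $e_x$ is the reduced cochain complex of the simplicial complex of cones on which $x\leq0$. For $x=0$ this complex is a sphere, and $e_0\to\bC$ is an isomorphism. For $x\neq0$ it is a deformation retract of a closed hemisphere: shrink the coefficients of those $b_\rho$ with $x_\rho>0$. So $e_x=0$.

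Since $\lim_\si\Theta_{\si\cap\tau}=\Theta_\tau$, the cone of the second map is annihilated by every $\Theta_\tau$. It is then annihilated by every $C_\tau$, and so by $e\cong\delta_0$.
\end{proof}

\begin{proposition}\label{prop:proj}
The subcategory $\cN_\Om$ is an ideal for convolution, and
\[
e\star\Sh(Y)\to\Sh(Y,\Om)
\]
is a monoidal equivalence. The subcategory $e\star\Sh(Y)$ is left orthogonal to $\cN_\Om$, and it contains $C(\si,\chi)$ for all $\si\in\Si^\circ$.
\end{proposition}

\begin{proof}
Let $c$ be the cone of $e\to\delta_0$. For $\tau\in\Si^\circ$, let $e^\tau\subset e$ be the subcomplex indexed by the cones containing $\tau$. It is also a subcomplex of the resolution of $\delta_0$ given by Lemma \ref{lem:unit} for $\bSi^\tau$. So the cones of $e^\tau\to e$ and $e^\tau\to\delta_0$ are built from sheaves $C_\si$ with $\si\cap W_\tau=\emptyset$. By \eqref{eqn:cutoff} and (M1), $F\star c\in\cN_{W_\tau}$ for every $F$. The $W_\tau$ cover $\Om$, so $F\star c\in\cN_\Om$.

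Conversely, $F\star e=0$ for $F\in\cN_\Om$, by \eqref{eqn:kill}. Thus $e\star c=0$ and $\cN_\Om=c\star\Sh(Y)$. Finally, $c\star C(\si,\chi)=0$ for $\si\in\Si^\circ$, again by \eqref{eqn:kill}.
\end{proof}

\subsection{Rounding}

Let $\cB_\si\subset\Sh(Y)$ be the localizing subcategory generated by the $C(\si,\chi)$ with $\chi\in M_\si$. Let $\cB$ be the one generated by all $\cB_\si$ with $\si\in\Si^\circ$.

Consider the closed subsets
\[
K=\{(x,y)\mid y_\rho\geq x_\rho\}\ \supset\ K'=\{(x,y)\mid y_\rho\geq\lceil x_\rho\rceil\}
\]
of $(M_\bR\times M_\bR)/L$, where $L$ acts diagonally and $\rho$ runs over $\si(1)$. Let $p_1,p_2$ be the projections to $Y$, and put $R_\si F=p_{1!}(\bC_{K'}\otimes p_2^*F)$. The same formula with $K$ gives $F\star C_\si$. So there is a natural map $F\star C_\si\to R_\si F$.

\begin{lemma}\label{lem:round}
Let $\si\in\Si^\circ$ and $F\in\Sh(Y)$. Then $R_\si F\in\cB_\si$. If $\SS(F)|_\Om\subset\La$, then $F\star C_\si\to R_\si F$ is an isomorphism.
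\end{lemma}

\begin{proof}
The functor $R_\si$ preserves colimits and commutes with $p_!$ and $p^*$, so we may take $L=0$.

The sheaf $F$ has a finite filtration whose graded pieces are sums of sheaves $F_S$, where $S$ is a cell of the arrangement $\{y_\rho\in\bZ\}_{\rho\in\si(1)}$. On $S$ the vector $\chi=(\lfloor y_\rho\rfloor)$ is constant. Since $K'$ is also given by $x_\rho\leq\lfloor y_\rho\rfloor$, we get
\[
R_\si F_S\cong\Gamma_c(S,F)\otimes C(\si,\chi).
\]
This proves the first assertion.

On stalks at $x$, the map in the second assertion is the restriction
\[
\Gamma_c(\{y_\rho\geq x_\rho\},F)\to\Gamma_c(\{y_\rho\geq\lceil x_\rho\rceil\},F).
\]
Change the inequalities one at a time. Each step removes a set $D$ as in Lemma \ref{lem:vanish}, on which $x_\rho\leq y_\rho<\lceil x_\rho\rceil$ for some $\rho\in\si(1)$. Thus $D\subset O=\{y_\rho\notin\bZ\}$. Every cone meeting $W_\si$ contains $\rho$, so $\La$ misses $O\times-W_\si$. Therefore $\Gamma_c(D,F)=0$.
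\end{proof}

\begin{theorem}\label{thm:gens}
The subcategory $\cB$ is closed under convolution, and $\cB\to\Sh(Y,\Om;\La)$ is a monoidal equivalence.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:proj}, $\cB\subset e\star\Sh(Y)$. By (M1), its objects satisfy $\SS(F)|_\Om\subset\La$. Conversely, if $F$ satisfies this condition, then $F\star C_\si\in\cB_\si$ for all $\si\in\Si^\circ$ by Lemma \ref{lem:round}. Hence $F\star e\in\cB$. Translating gives $F\star C(\si,\chi)\in\cB_\si$, so $\cB$ is closed under convolution.
\end{proof}

\section{The Correspondence for Quasicoherent Sheaves}\label{sec:qcoh}

Put $\cM=\lim_{\si\in\Si}\Theta_\si\star\Sh(Y)$. There are colimit-preserving monoidal functors
\[
\cQ_H(\cX)\stackrel{\kappa_\bullet}{\longrightarrow}\cM\stackrel{\res}{\longleftarrow}\Sh(Y),
\qquad \kappa_\bullet E=(\kappa_\si j_\si^*E)_\si,\quad \res F=(F\star\Theta_\si)_\si .
\]
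By Proposition \ref{prop:chart}, $\kappa_\bullet$ is fully faithful, and membership in its image can be tested on components.

\begin{theorem}\label{thm:big}
The functor $\res$ is fully faithful on $\cB$, and $\res(\cB)=\kappa_\bullet(\cQ_H(\hX))$. Consequently there is a monoidal equivalence
\[
\kappa:\cQ_H(\hX)\stackrel{\sim}{\to}\cB\cong\Sh(Y,\Om;\La),
\]
natural for automorphisms of $(N,\bSi,\Om,L)$.
\end{theorem}

\begin{proof}
For full faithfulness we must show that
\[
\dghom(F,G)\to\lim_{\si\in\Si}\dghom(F,G\star\Theta_\si)
\]
is an isomorphism for $F,G\in\cB$. We may take $F=C(\tau,\chi)$ with $\tau\in\Si^\circ$. By Proposition \ref{prop:proj} applied to $W_\tau$, this $F$ is left orthogonal to $\cN_{W_\tau}$. By \eqref{eqn:cutoff}, the terms with $\si\not\supset\tau$ therefore vanish, and the limit may be taken over the cones containing $\tau$. The same holds for $\Si^\tau$, so we may replace $\Si$ by this finite complete fan. The claim then follows from Lemma \ref{lem:unit}.

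Next let $E\in\cQ_H(\cX_\si)$. The $\tau$-component of $\res(\kappa_\si E)$ is $\kappa_{\si\cap\tau}(E|_{\cX_{\si\cap\tau}})$. This is $\kappa_\tau$ of the pushforward of $E|_{\cX_{\si\cap\tau}}$ to $\cX_\tau$. Hence
\begin{equation}\label{eqn:push}
\res(\kappa_\si E)\cong\kappa_\bullet(j_{\si*}E).
\end{equation}
By \eqref{eqn:localcoh}, it remains to show that the objects $j_{\si*}\Gamma_\si\cO_\si(\chi)$ with $\si\in\Si^\circ$ generate $\cQ_H(\hX)$.

Local cohomology along the unions of orbits of codimension at least $d$ gives a finite filtration of any $E\in\cQ_H(\cX)$. Its graded pieces are
\begin{equation}\label{eqn:cousin}
\bigoplus_{\dim\si=d}j_{\si*}\Gamma_\si j_\si^*E .
\end{equation}
If $E$ is supported on $\cZ$, only cones in $\Si^\circ$ contribute. Since $j_{\si*}\Gamma_\si$ preserves colimits and the $\cO_\si(\chi)$ generate $\cQ_H(\cX_\si)$, generation follows.

The resulting equivalence preserves tensor products, and hence units. It is natural because $\kappa_\bullet$ and $\res$ are.
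\end{proof}

For any $E\in\cQ_H(\cX)$ we write $\kappa E$ for $\kappa\Gamma_\cZ E\in\cB$. The units $e$ and $\Gamma_\cZ\cO$ correspond, so
\begin{equation}\label{eqn:recognize}
\res F\cong\kappa_\bullet E\ \Longrightarrow\ \kappa E\cong F\star e .
\end{equation}
Together with \eqref{eqn:mink}, this justifies the polygon in Section \ref{sec:tate}. It also shows that twisting by a character $u\in M$ corresponds to translation by $u$.

For $x\in M_\bR$, let $\cL_x$ be the equivariant line bundle restricting to $\cO_\si(r_\si(x))$ on each chart. For finite fans, the role of these bundles in computing stalks is known from \cite{Bo,Zh}.

\begin{lemma}[locality]\label{lem:local}
Let $\tau\in\Si^\circ$ and $E\in\cQ_H(\cX)$.
\begin{enumerate}
\item[(a)] The map $\kappa\Gamma_\tau E\to\kappa E$ is an isomorphism over $W_\tau$.
\item[(b)] If $E$ is supported on $\cV_\tau$, then $\kappa E$ is left orthogonal to $\cN_{W_\tau}$, and
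\[
\kappa E\cong\lim_{\si\supset\tau}\kappa_\si j_\si^*E,\qquad
(\kappa E)_{p(x)}\cong\dghom(\cL_x,E)[n].
\]
In particular, $\kappa E$ is the same for $(\bSi,\Om)$ as for $(\bSi^\tau,N_\bR)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eqn:cousin}, the cone of the map in (a) is built from the $\cB_\si$ with $\si\not\supset\tau$. These lie in $\cN_{W_\tau}$.

In (b), $\kappa E$ is built from the $\cB_\si$ with $\si\supset\tau$. So it is left orthogonal to $\cN_{W_\tau}$. By \eqref{eqn:kill}, it is annihilated by $\Theta_\si$ for each $\si\in\Si^\tau$ not containing $\tau$. The first formula now follows by convolving with $\delta_0\cong\lim_{\si\in\Si^\tau}\Theta_\si$. This limit is finite, so the second formula follows from \eqref{eqn:round}.
\end{proof}

\section{Perfect Complexes and Microlocal Finiteness}\label{sec:perf}

\subsection{Perfect complexes on the completion}

Below, $\Gamma(\cX,-)$ denotes nonequivariant cohomology. For an $H$-equivariant complex supported on a proper $\cV_\tau$, it is the sum of its $M/L$-graded pieces.

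\begin{lemma}\label{lem:cc}
Let $\tau\in\Si^\circ$, and let $E\in\cQ_H(\cX)$ be supported on $\cV_\tau$. The following are equivalent:
\begin{enumerate}
\item[(i)] $E$ is perfect on $\cX$;
\item[(ii)] $\Gamma(\cX,\cL_x^{-1}\otimes E)$ is finite-dimensional for every $x\in M_\bR$;
\item[(iii)] $\kappa E$ is constructible with compact support.
\end{enumerate}
\end{lemma}

\begin{proof}
Properness of $\cV_\tau$ shows that (i) implies (ii).

The hyperplanes $x_\rho\in\bZ$, for $\rho$ a ray of $\Si^\tau$, cut $M_\bR$ into bounded cells, which form finitely many $M$-orbits. By Lemma \ref{lem:local}, $p^*\kappa E$ is constant on these cells. The sum of the stalks of $\kappa E$ at the points $p(x)+u$, for $u\in M/L$, is $\Gamma(\cX,\cL_x^{-1}\otimes E)[n]$. So (ii) implies (iii).

Assume (iii). Then $\dghom(\kappa E,-)$ commutes with direct sums of sheaves that are constant on the cells, since it is computed by a finite limit involving their stalks. So $E$ is compact among objects supported on $\cV_\tau$. The same is true of $j_\si^*E$, because $j_{\si*}$ preserves sums. Hence $j_\si^*E$ lies in the thick subcategory generated by the perfect complexes $\cO_{\cV_\tau}\otimes\cO_\si(\chi)$. This gives (i).
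\end{proof}

\begin{definition}
An object $F\in\Sh(Y,\Om;\La)$ has \emph{finite type} if $\mu_\lambda F$ is finite-dimensional for every smooth point $\lambda$ of $\La|_\Om$, and the projection $\SS(F)|_\Om\to-\Om$ is proper. These objects form the full subcategory $\Sh_\ft(Y,\Om;\La)$.
\end{definition}

In the nonequivariant case $Y$ is compact, and properness is automatic.

\begin{theorem}\label{thm:ft}
The functor $\kappa$ restricts to a monoidal equivalence
\[
\Perf_H(\hX)\cong\Sh_\ft(Y,\Om;\La).
\]
\end{theorem}

\begin{proof}
Fix $\tau\in\Si^\circ$, and let $\lambda$ be a smooth point of $\La|_{W_\tau}$. Apply (M4) and Theorem \ref{thm:big} to $(\bSi^\tau,N_\bR)$. The functor $\mu_\lambda\kappa$ is corepresented by a compact, hence perfect, complex $P_\lambda$ on $\cX^\tau$. By \eqref{eqn:push} and \eqref{eqn:cutoff}, this functor vanishes on the image of $j_{\si*}$ for $\si\not\supset\tau$. So $P_\lambda$ is supported on $\cV_\tau$, and we may regard it as a perfect complex on $\cX$.

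By Lemma \ref{lem:local}, $\mu_\lambda\kappa E\cong\dghom(P_\lambda,E)$ for all $E\in\cQ_H(\hX)$. Summing over characters gives
\begin{equation}\label{eqn:micro}
\bigoplus_{u\in M/L}\mu_{\lambda+u}\,\kappa E\cong\Gamma(\cX,P_\lambda^\vee\otimes E).
\end{equation}

Suppose $E\in\Perf_H(\hX)$. Then $P_\lambda^\vee\otimes E$ is perfect with proper support, so \eqref{eqn:micro} is finite-dimensional. A dense subset of $\La|_{W_\tau}$ is the union of finitely many $M$-orbits of connected sets of smooth points of the form $p(S)\times-\si^\circ$, with $S$ one of the bounded cells above. By \eqref{eqn:micro}, the microlocal stalk is nonzero on only finitely many of these sets. By (M4), the image of $\SS(\kappa E)|_{W_\tau}$ in $Y$ is bounded. Thus $\kappa E$ has finite type.

For the converse, note first that the $P_\lambda$ generate the category of objects supported on $\cV_\tau$. Indeed, if such an object $E'$ receives no maps from them, then $\kappa E'\in\cN_{W_\tau}$ by (M4), and $\kappa E'=0$ by Lemma \ref{lem:local}(b). So every perfect complex supported on $\cV_\tau$, being compact, lies in the thick subcategory they generate.

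Now let $\kappa E$ have finite type. As $M/L$ is closed and discrete in $Y$, the sum \eqref{eqn:micro} is finite-dimensional. Hence $\Gamma(\cX,P^\vee\otimes E)$ is finite-dimensional for every perfect $P$ supported on $\cV_\tau$. Taking $P=\cL_x\otimes\cO_{\cV_\tau}^\vee$ and applying Lemma \ref{lem:cc}, we see that $E\otimes\cO_{\cV_\tau}$ is perfect. We conclude by \eqref{eqn:perf}.
\end{proof}

\subsection{Removing the completion}

For the rest of this section $H=T$. Part (b) of the next lemma is an instance of coherent completeness, as in \cite{AHR}.

\begin{lemma}\label{lem:graded}
\begin{enumerate}
\item[(a)] Let $E\in\cQ_T(\cX_\si)$ have weights bounded below, and suppose its fiber $\bar E=E\otimes_{A_\si}\bC$ at the origin is finite-dimensional. Then $E$ has a finite filtration with graded pieces $\bar E_\chi\otimes\cO_\si(\chi)$, one for each weight $\chi$ of $\bar E$.
\item[(b)] For $\si\in\Si^\circ$, the restriction $\Perf_T(\cX_\si)\to\Perf_T(\hX\cap\cX_\si)$ is an equivalence.
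\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $E\neq0$, its cohomology has a minimal weight $\chi$. The Koszul complex shows that $E_\chi\cong\bar E_\chi$. The cone of $E_\chi\otimes\cO_\si(\chi)\to E$ satisfies the hypotheses, and its fiber has one weight fewer. Use induction.

(b) Let $I\subset A_\si$ be the ideal of $\cZ$; it is a proper monomial ideal. Restriction to the completion has a fully faithful right adjoint. It sends a compatible system $(E^{(m)})$ over the rings $A_\si/I^m$ to its limit as a graded complex. In each weight the tower $A_\si/I^m$ is eventually constant, so the unit of this adjunction is an isomorphism on perfect complexes.

Suppose the $E^{(m)}$ are perfect. They have a common fiber, so their minimal free models show that their weights are uniformly bounded below. Their limit has the same fiber and the same bound. It is perfect by (a).
\end{proof}

\begin{theorem}\label{thm:alg}
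The restriction $\Perf_T(\cX)\to\Perf_T(\hX)$ is fully faithful if and only if $H^*(\Om\cap W_\tau;\bC)=\bC$ for all $\tau\in\Si$. It is an equivalence if and only if, in addition, every complex local system of finite rank on each $\Om\cap W_\tau$ is trivial.
\end{theorem}

\begin{proof}
Let $J_\tau$ be the poset $\{\si\in\Si^\circ\mid\si\supset\tau\}$. The contractible open sets $W_\si$, for $\si\in J_\tau$, cover $\Om\cap W_\tau$, and each point lies in a smallest one. So $\Om\cap W_\tau$ is homotopy equivalent to the nerve $|J_\tau|$.

Put $\cC_\si=\Perf_T(\cX_\si)$. The chart $\cX_\si$ misses $\cZ$ unless $\si\in\Si^\circ$. By Lemma \ref{lem:graded}(b), our functor is therefore
\[
\lim_{\si\in\Si}\cC_\si\to\lim_{\si\in\Si^\circ}\cC_\si .
\]
The left Kan extension of the one-point presheaf from $\Si^\circ$ to $\Si$ is $\tau\mapsto|J_\tau|$. So the target is the limit over $\Si$ weighted by this presheaf. Writing both sides as ends, we see that our functor is a limit, over pairs $\tau'\subset\tau$, of the constant-diagram functors
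\begin{equation}\label{eqn:const}
\cC_{\tau'}\to\mathrm{Fun}(|J_\tau|,\cC_{\tau'}).
\end{equation}

If $|J_\tau|$ has the cohomology of a point, then \eqref{eqn:const} is fully faithful. Suppose also that its local systems of finite rank are trivial. By truncation, every local system of finite-dimensional complexes on $|J_\tau|$ is then constant. The construction of Lemma \ref{lem:graded}(a), performed over $|J_\tau|$, filters any object of the target of \eqref{eqn:const} by such local systems tensored with the $\cO_{\tau'}(\chi)$. So \eqref{eqn:const} is an equivalence. This proves sufficiency in both statements.

For necessity, observe that $\dghom(\cO,\cO_{\cV_\tau})$, computed on $\cX_\si$, is $\bC$ if $\si\supset\tau$ and is zero otherwise. So it is $\bC$ on $\cX$, and its cohomology on $\hX$ is $H^*(|J_\tau|;\bC)$. Full faithfulness forces these to agree.

Finally, let $\mathbb{L}$ be a local system of finite rank on $|J_\tau|$. The sheaves $\mathbb{L}_\si\otimes j_\si^*\cO_{\cV_\tau}$, taken to be zero for $\si\not\supset\tau$, define an object of $\lim_{\Si^\circ}\cC_\si$. Suppose it comes from $E\in\Perf_T(\cX)$. Then the restriction maps
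\[
\mathbb{L}_\si\cong\Gamma(\cX_\si,E)^T\to\Gamma(\cX_\tau,E)^T,\qquad\si\in J_\tau,
\]
are compatible isomorphisms. So $\mathbb{L}$ is trivial.
\end{proof}

\begin{example}
Add the two lower quadrants to the fan of Section \ref{sec:tate}. The resulting fan has support $N_\bR$, but $\Om_\Si$ is disconnected. So full support alone does not make \eqref{eqn:main} an equivalence.
\end{example}

\subsection{Locally compact support}

\begin{theorem}[coherent-constructible correspondence for arbitrary stacky fans]\label{thm:main}
We have $\Sh_\ft(M_\bR,\Om;\La)=\Sh_{cc}(M_\bR,\Om;\La)$. Thus $\kappa$ is a monoidal equivalence
\[
\Perf_T(\hX)\cong\Sh_{cc}(M_\bR,\Om;\La).
\]
\end{theorem}

\begin{proof}
Both conditions defining finite type are local on $\Om$, and both hold for compactly supported constructible sheaves. So $\Sh_{cc}\subset\Sh_\ft$.

Conversely, let $E\in\Perf_T(\hX)$ and $\tau\in\Si^\circ$. Let $\Delta$ be the finite fan of all faces of cones containing $\tau$. For the pair $(\Delta,W_\tau)$, each poset $J_{\tau'}$ has a least element, and so is contractible. By Theorem \ref{thm:alg}, $\Gamma_\tau E\cong\Gamma_\tau E'$ for an equivariant perfect complex $E'$ on the open substack of $\cX^\tau$ defined by $\Delta$.

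Extend $E'$ to an equivariant bounded coherent complex on $\cX^\tau$. It is perfect because $\cX^\tau$ is smooth. By Lemma \ref{lem:cc}, applied to the zero cone of $\bSi^\tau$, the sheaf $\kappa E'$ is constructible with compact support. By Lemma \ref{lem:local}, it is isomorphic to $\kappa E$ over $W_\tau$.
\end{proof}

This is part (a) of the Main Theorem. Part (b) follows by Theorem \ref{thm:alg}, and the first assertion of (c) follows by Lemma \ref{lem:convex}.

\subsection{Nonsimplicial fans}

It remains to prove the second assertion of (c).

\begin{theorem}
Let $\Si$ be a convex fan, not necessarily simplicial, with toric variety $X$. Put $\Om=\Om_\Si$ and $\La_\Si=\bigcup_{\si}(M+\si^\perp)\times-\si$. Then there is a monoidal equivalence
\[
\Perf_T(X)\cong\Sh_{cc}(M_\bR,\Om;\La_\Si).
\]
\end{theorem}

\begin{proof}
Order the rays, and let $\Si'$ be the resulting pulling triangulation of $\Si$. It is convex and has the same $\Om$. Make it a stacky fan using primitive vectors, with stack $\cX'$ and Lagrangian $\La'\supset\La_\Si$.

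The map $\pi:\cX'\to X$ satisfies $\pi_*\cO=\cO$, so $\pi^*$ is fully faithful on perfect complexes. By Lemma \ref{lem:convex}, the charts $X_\si$ with $\dim\si=n$ cover $X$. Hence $E\in\Perf_T(\cX')$ is a pullback exactly when its restriction to each such $\pi^{-1}X_\si$ lies in the triangulated category generated by the character twists $\cO(u)$, $u\in M$. We must show that this is equivalent to $\SS(\kappa E)|_\Om\subset\La_\Si$.

Suppose $E$ is a pullback, and fix $\xi\in\Om$. By Lemma \ref{lem:local}, to compute $\kappa E$ near $\xi$ we may replace $E$ by the pushforward of its restriction to the preimage of a large finite union of charts of $X$. By the \v Cech resolution, this is a finite iterated extension of shifts of the sheaves $i_{\si*}\cO(u)$, where $i_\si:\pi^{-1}X_\si\to\cX'$ and $\si\in\Si$. For $\tau\in\Si'$, the cone $\si\cap\tau$ is a face of $\tau$. So \eqref{eqn:mink} and \eqref{eqn:recognize} identify $\kappa\, i_{\si*}\cO(u)$ with $\omega_{u+(\si^\vee)^\circ}$ over $\Om$. This sheaf has singular support in $\La_\Si$.

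For the converse, locality lets us assume that $\Si$ consists of the faces of one $n$-dimensional cone $\si$. Then $\Om=\si^\circ$, and $F=\kappa E$ satisfies $\SS(F)|_\Om\subset S\times-\si^\circ$ with $S\subset M$. We may take $S$ finite, since $\Si'$ is now finite and $\SS(F)$ has bounded image in $M_\bR$ over each $W_\tau$. We use induction on the size of $S$.

Suppose $S\subset\{u\}$. On a maximal chart $\cX'_\tau$, filter $E$ as in Lemma \ref{lem:graded}(a). Over $\tau^\circ$, the line bundle $\cO_\tau(\chi)$ corresponds to the skyscraper at $\chi$. Thus only $\chi=u$ occurs. So on every chart the evaluation map
\[
\dghom(\cO(u),j_\tau^*E)\otimes\cO(u)\to j_\tau^*E
\]
is an isomorphism. The complexes $\dghom(\cO(u),j_\tau^*E)$ form a local system on the poset $\Si'$, which has a least element. Hence $E$ is a finite sum of shifts of $\cO(u)$.

Otherwise choose $\xi\in\si^\circ$ and $a\in\bR$ so that the hyperplane $\xi=a$ misses $S$ and has points of $S$ on both sides. Consider the triangle
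\[
F_{\{\xi<a\}}\to F\to F_{\{\xi\geq a\}} .
\]
Apply (M2) on $M_\bR\setminus S$, with $A=N_\bR\setminus-\si^\circ$ and $B=\si$. It shows that the singular support over $\Om$ of each outer term lies above the part of $S$ in its own half-space. Near that part the term agrees with $F$. So both outer terms have finite type, and they come from perfect complexes on $\cX'$ by the simplicial case. The induction hypothesis applies to both.
\end{proof}

\section{Discrete Quotients and Mirror Symmetry}\label{sec:hms}

In this section $L=M$, so that $Y$ is a compact torus and $H$ is trivial. Let a discrete group $\Pi$ act on $N$, preserving $\bSi$ and $\Om$. A superscript $\Pi$ denotes the category of equivariant objects. Taking these in Theorems \ref{thm:big} and \ref{thm:ft} gives the following.

\begin{theorem}\label{thm:quot}
There are monoidal equivalences
\[
\cQ([\hX/\Pi])\cong\Sh(Y,\Om;\La)^\Pi,\qquad
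\Perf([\hX/\Pi])\cong\Sh_\ft(Y,\Om;\La)^\Pi .
\]
\end{theorem}

The right sides are microlocal categories attached to the symplectic quotient space $(Y\times-\Om)/\Pi$. Theorem \ref{thm:quot} is thus a sheaf-theoretic form of homological mirror symmetry. We do not prove a comparison with Fukaya categories; for Floer-theoretic approaches to torus fibrations, see \cite{KoS,Ab}.

\begin{example}[Mumford degenerations]\label{ex:mumford}
Let $N=\bZ^g\oplus\bZ$, and let $\Si$ be the cone over the triangulation of $\bR^g\times\{1\}$ by the hyperplanes $v_i\in\bZ$ and $v_i-v_j\in\bZ$. Let $\Om=\Om_\Si$ be the upper half-space. Let a sublattice $\Pi\subset\bZ^g$ of finite index act by translations on $\bR^g\times\{1\}$.

Then $\hX/\Pi$ is the completion of a projective scheme $\cA$ over $\bC[[q]]$, whose generic fiber is the abelian variety $\mathbb{G}_m^g/q^\Pi$ \cite{Mu}. By Grothendieck's existence theorem,
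\[
\Perf(\cA)\cong\Sh_\ft(Y,\Om;\La)^\Pi .
\]
Here $\Sh(Y,\Om)$ is the circle-valued version of Tamarkin's category of $T^*(\bR^g/\bZ^g)$, on which $\Pi$ acts by translating the cotangent fibers. So $\Sh(Y,\Om)^\Pi$ is attached to a closed symplectic torus of dimension $2g$.
\end{example}

\begin{example}[cusps and toroidal boundaries]
Let $N$ be the ring of integers of a totally real field of degree at least two. Let $\Om$ be the totally positive cone and $\Pi$ the group of totally positive units. For a smooth admissible fan, $\hX/\Pi$ is the completion of a resolved Hilbert modular cusp along its exceptional divisor \cite{AMRT}.

Similarly, let $\Om$ be the cone of positive definite forms in $g$ variables, with $\Pi=GL_g(\bZ)$. Then $[\hX/\Pi]$ is the completion of a toroidal compactification of the moduli stack of principally polarized abelian varieties along its totally degenerate locus \cite{FC}.
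\end{example}

In Example \ref{ex:mumford}, the condition on singular support disappears once $q$ is inverted. This holds more generally.

\begin{theorem}
Suppose that $\Pi$ acts freely on $\Si^\circ$, and fixes a vector $u\in M$ which is positive on every ray. Let $q$ be the corresponding monomial function on $[\hX/\Pi]$, regarded as an endomorphism of the monoidal unit. Then
\[
\kappa:\cQ([\hX/\Pi])\to\Sh(Y,\Om)^\Pi
\]
induces an equivalence of homotopy categories after $q$ is inverted in all groups of morphisms.
\end{theorem}

\begin{proof}
Only essential surjectivity needs proof. Identify $\Sh(Y,\Om)$ with $e\star\Sh(Y)$. The inclusion of $\cB$ preserves colimits, so it has a right adjoint, which is $\Pi$-equivariant. Let $G$ be the cone of the counit at an equivariant object. Then $\dghom(\cB,G)=0$. It suffices to show that a power of $q$ annihilates $\mathrm{id}_G$.

Filter $e$ by its terms. This gives a finite filtration of $\dghom(G,G)^\Pi\cong\dghom(G\star e,G)^\Pi$. Since the action on $\Si^\circ$ is free, the graded pieces are shifts of products of the complexes $\dghom(G\star C_\si,G)$, with $\si$ running over orbit representatives.

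The endomorphism $q$ of $G\star C_\si$ is induced by restricting the kernel $K=\{y_\rho\geq x_\rho\}$ to $\{y_\rho\geq x_\rho+u_\rho\}$. As $u_\rho\geq1$, the latter set is contained in $K'$. So $q$ factors through $R_\si G$, which lies in $\cB$ by Lemma \ref{lem:round}. Hence $q$ acts by zero on the cohomology of each graded piece, and a power of $q$ annihilates $\mathrm{id}_G$.
\end{proof}

\end{document}
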